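\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Black Holes in a Cavity: Joule-Thomson Cooling from Causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Joule-Thomson (JT) expansion of static charged black holes in a cavity in every dimension $d\geq4$. We prove that in any causal nonlinear electrodynamics, every state of positive pressure cools. The thermodynamic volume may be the volume of the cavity, its area, or any power $r_B^k$ of its radius with $k\geq d-2$, and this threshold is sharp. For Reissner-Nordstr\"om black holes with either the volume or the area, we obtain the optimal bounds $0<\mu P/T<(d-2)/k$ on the JT coefficient $\mu$. We also show that a cavity does not by itself exclude heating. Among sources that admit an extremal horizon, only the Maxwell profile has no heating states, and inversion at positive pressure must occur if the extremal mass exceeds the weak gravity bound.
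\end{abstract}
\maketitle

\section{Introduction}

A black hole in flat space can be brought into thermal equilibrium by surrounding it with a wall at a finite radius $r_B$ \cite{York,Braden}. Moving the wall does work, so the system has a pressure. Two definitions of the conjugate volume are in use: the Euclidean volume of the cavity \cite{WWYY}, and the area of the wall, which is the volume of a holographically dual system \cite{York,BV1}. Heat engines have been built with both \cite{Cao,DV}.

The Joule-Thomson (JT) expansion distinguishes a cavity from an anti-de Sitter (AdS) boundary. Charged AdS black holes have a cooling and a heating region, separated by an inversion curve \cite{Okcu}. Cao, Feng, Tao and Xue \cite{Cao} found only cooling for Reissner-Nordstr\"om (RN) black holes in a cavity. Their evidence was numerical, for $d=4,\dots,7$ and selected values of the charge and enthalpy. Li, Li and Su \cite{Li} reached the same conclusion from closed expressions in $d=4$. Using the area, Borsboom and Visser \cite{BV2} showed that Schwarzschild black holes always cool, and asked whether charge can produce an inversion curve.

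These calculations use the explicit metric, and they do not tell us whether the cooling is due to the wall or to the matter inside it. Nonlinear electrodynamics (NLED) is a natural setting for this question. Its thermodynamics in a cavity is known \cite{WWY}. Causality of the theory \cite{SPL} is known to imply the dominant energy condition \cite{RT1}, and to constrain the extremal mass \cite{Abe,RT2} in the direction required by the weak gravity conjecture \cite{AMNV,KMP}.

In this paper we prove that causality also forces JT cooling. Let the volume be $V\propto r_B^k$, so that the two definitions above are $k=d-1$ and $k=d-2$. Our main result is that the JT coefficient is positive at every state of positive pressure, for every causal NLED, every $d\geq4$ and every $k\geq d-2$. All RN states have positive pressure. The Maxwell case therefore proves the claim of \cite{Cao} in all dimensions and answers the question of \cite{BV2} in the negative. We also find heating and inversion in a cavity, which are absent from the models of \cite{Cao,Li,BV2}. They show that the restrictions on the source, on the pressure and on $k$ are all needed.

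In section \ref{sec:cavity} we set up the thermodynamics and derive the JT coefficient for a general source. Section \ref{sec:RN} gives optimal bounds for RN black holes, and section \ref{sec:NLED} proves the main result. Heating and inversion are treated in section \ref{sec:heat}. Section \ref{sec:con} contains the conclusions.

\section{Black holes in a cavity}
\label{sec:cavity}

We consider Einstein gravity, in Planck units, with the metric and source
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\omega_{d-2}^2,\qquad
T^\mu{}_\nu=\mathrm{diag}(-\rho,-\rho,p,\dots,p).
\end{equation}
The density $\rho(r)$ is twice continuously differentiable. It is determined by the charges and couplings, which are held fixed throughout, and it does not depend on the mass. Static spherical NLED fields are of this form. Define
\begin{equation}
n=d-3,\quad \nu=\frac1n,\quad u=r^n,\quad
e=\frac{16\pi r^2\rho}{n(n+1)},\quad
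\sigma=\frac{16\pi r^2(\rho-p)}{n^2}.
\end{equation}
A prime denotes $d/du$, and a subscript $+$ a value at the horizon. The Einstein equation is $(uf)'=1-e$, and the conservation law $r\,d\rho/dr=-(n+1)(\rho+p)$ becomes $\sigma=2e+ue'$. The function $F=u^2f$ therefore satisfies
\begin{equation}
F=u\int_{u_+}^u(1-e)\,ds,\qquad F''=2-\sigma,\qquad
F'(u_+)=u_+(1-e_+)\equiv\epsilon .
\label{F}
\end{equation}
A state consists of a horizon with $\epsilon>0$ and a wall at $u_B>u_+$, with $F>0$ on $(u_+,u_B]$. From now on we write $u$ for $u_B$. Functions are evaluated at the wall unless they are integrated or another argument is shown.

Let $z=\sqrt f=\sqrt F/u$. The entropy, the temperature at the wall and the Brown-York energy with flat subtraction are \cite{Braden,BY,WWY}
\begin{equation}
S=\frac{\omega_{d-2}r_+^{d-2}}{4},\quad
T=\frac{T_H}{z},\quad T_H=\frac{n(1-e_+)}{4\pi r_+},\quad
E=c\,\mathcal E,\quad \mathcal E=u-\sqrt F,
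\end{equation}
where $\omega_{d-2}$ is the area of the unit sphere and $c=(d-2)\omega_{d-2}/8\pi$. We label the horizon by a mass parameter $m$ with $dm=(1-e_+)du_+$. Then $\partial_mF=-u$, and at fixed $u$ we recover the first law $dE=c\,dm/2z=TdS$.

The volume is $V\propto r_B^k=u^\kappa$ with $k>0$, where
\begin{equation}
\kappa=k/n,\qquad \lambda=\kappa-1 .
\end{equation}
The area corresponds to $\lambda=\nu$ and the Euclidean volume to $\lambda=2\nu$. The pressure $P=-(\partial E/\partial V)_S$ and the enthalpy $H=E+PV$ are
\begin{equation}
P=\frac{c\,G}{2\kappa zV},\qquad
H=c\Big(\mathcal E-\frac{u\mathcal E'}{\kappa}\Big),\qquad
G\equiv F'-2\sqrt F=-2\sqrt F\,\mathcal E' .
\label{P}
\end{equation}
The sign of $P$ is that of $G$, whatever the value of $k$.

To calculate the JT coefficient $\mu=(\partial T/\partial P)_H$, we introduce
\begin{gather}
\tau=\frac{d\ln T_H}{dm},\qquad
\gamma=\frac{uz'}{z}=\frac{uF'}{2F}-1,\qquad
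B=uF''-F',\nonumber\\
\Delta=F'^2-2FF'',\qquad K=\Delta+2\lambda z\sqrt F\,G .
\end{gather}
Using $\partial_m\mathcal E=1/2z$ and $\mathcal E''=\Delta/4F^{3/2}$, we find
\begin{gather}
\partial_mH=\frac{c(\kappa+\gamma)}{2\kappa z},\qquad
\partial_uH=V\partial_uP=-\frac c\kappa(u\mathcal E''-\lambda\mathcal E')
=-\frac{c\,uK}{4\kappa F^{3/2}},\label{dH}\\
\partial_m\ln T=\tau+\frac{u}{2F},\qquad u\,\partial_u\ln T=-\gamma .\label{dT}
\end{gather}
Thus $K>0$ is the condition for stability under adiabatic compression. For $K\neq0$, an isenthalpic curve has $du/dm=2(\kappa+\gamma)F/K$ and $VdP=-TdS=-c\,dm/2z$. This gives
\begin{equation}
\mu=\frac{2zVT}{c}\left[\frac{2\gamma(\kappa+\gamma)F}{uK}-\frac{u+2\tau F}{2F}\right].
\label{mu1}
\end{equation}
The definitions imply the two identities
\[
\frac{2\gamma(1+\gamma)F}{u}-\frac{u\Delta}{2F}=B,\qquad
\frac{2\gamma F}{u}-G=2z\mathcal E .
\]
With them, Eq.~\eqref{mu1} takes the form
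\begin{equation}
\mu=\frac{2zVT}{c}\,\frac NK,\qquad
N=B+2\lambda z\mathcal E-\tau K=B-\tau\Delta+2\lambda zW,
\label{mu2}
\end{equation}
where $W=\mathcal E-\tau\sqrt F\,G$.

Two more relations will be needed. Differentiating $T_H\propto(1-e_+)u_+^{-\nu}$ gives
\begin{equation}
\tau\epsilon^2=-u_+^2e'_+-\nu\epsilon=u_+(2-\sigma_+)-(2+\nu)\epsilon .
\label{tau}
\end{equation}
At the horizon $B_+=u_+(2-\sigma_+)-\epsilon$ and $\Delta_+=\epsilon^2$, while Eq.~\eqref{F} gives $B'=-u\sigma'$ and $\Delta'=2F\sigma'$. Hence
\begin{equation}
B-\tau\Delta=(1+\nu)\epsilon-\int_{u_+}^u(s+2\tau F)\,\sigma'\,ds .
\label{key}
\end{equation}

\section{The JT expansion of RN black holes in a cavity}
\label{sec:RN}

We begin with the Maxwell field, for which $e=Q^2/u^2$ and $\sigma=0$. The Schwarzschild case $Q=0$ is included. Put $u_-=Q^2/u_+<u_+$, $a=\sqrt{u-u_+}$ and $b=\sqrt{u-u_-}$. Then
\begin{equation}
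\sqrt F=ab,\quad \epsilon=b^2-a^2,\quad G=(b-a)^2,\quad
\Delta=\epsilon^2,\quad \tau\epsilon^2=2u_--\nu\epsilon .
\end{equation}
In particular the pressure is always positive. Eqs.~\eqref{P}, \eqref{mu2} and \eqref{key} give
\begin{equation}
\frac{\mu P}{T}=\frac{GN}{\kappa K}
=\frac G\kappa\,\frac{(1+\nu)\epsilon+2\lambda zW}{\epsilon^2+2\lambda z\,ab\,G}.
\label{muRN}
\end{equation}
For $d=4$ and $k=3$, this yields $\mu\to4r_+/3$ as $r_B\to r_+$, and $\mu\simeq r_B^3(5r_+^2-3Q^2)/[3r_+^2(r_+^2-Q^2)]$ as $r_B\to\infty$. Both limits agree with \cite{Li}.

Since $abG=\epsilon^2ab/(a+b)^2\leq\epsilon^2/4$, we have $\tau abG\leq u_-/2$. Also $\mathcal E=u-ab\geq(u_++u_-)/2$. It follows that $W\geq u_+/2$, so $\mu>0$ whenever $\lambda\geq0$.

For an upper bound, we write
\begin{equation}
(1+\nu)K-GN=(1+\nu)\epsilon(\epsilon-G)+2\lambda zG\,[(1+\nu)ab-W].
\end{equation}
In the first term, $\epsilon(\epsilon-G)=2a(a+b)G>2abG$. In the second, $\tau\geq-\nu/\epsilon$ and $G<\epsilon$ give $W\leq\mathcal E+\nu ab$, so the square bracket exceeds $-\mathcal E$. As $z\mathcal E=(1-z)ab<ab$, the whole expression exceeds $2abG(1+\nu-\lambda)$ for $\lambda\geq0$. It is therefore positive for $0\leq\lambda\leq1+\nu$, a range that contains both $\nu$ and $2\nu$.

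We conclude that \emph{for every $d\geq4$, every nonextremal RN black hole and every cavity radius,}
\begin{equation}
0<\frac{\mu P}{T}<\frac{d-2}{k},\qquad k=d-2\ \text{ or }\ k=d-1 .
\label{RNbound}
\end{equation}
Neither bound can be improved, because Eq.~\eqref{muRN} tends to $(d-2)/k$ as $u\to u_+$ and to $0$ as $u\to\infty$.

\section{The JT expansion of NLED black holes in a cavity}
\label{sec:NLED}

For a general source the metric is not elementary. We replace it by three conditions, which are to hold between the horizon and the wall:
\begin{equation}
\rho\geq0,\qquad \rho-p\geq0,\qquad \frac{d}{dr}(\rho-p)\leq0 .
\label{C}
\end{equation}
Equivalently, $e\geq0$, $\sigma\geq0$ and $u\sigma'\leq2\nu\sigma$.

\subsection{Causal sources}

Let $\mathsf E$ and $\mathsf B$ be the radial electric and magnetic fields. In $d=4$ the Lagrangian $L$ is a function of
\[
X=(X_1,X_2)=\Big(\tfrac12(\mathsf E^2-\mathsf B^2),\ \mathsf E\mathsf B\Big),
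\]
with $L(0)=0$. Causality requires that $L_1\equiv\partial L/\partial X_1>0$ and that $L$ be convex in $X$ \cite{SPL,RT1}. There is a further strong-field condition, which we do not need. For $d>4$ we take $L=L(X_1)$ and $\mathsf B=0$. A wave polarized along the background field and travelling across it then has squared speed $L_1/(L_1+2X_1L_{11})$, so causality again requires convexity when $L_1>0$.

In either case, with $v=(\mathsf E,\mathsf B)$, the electric displacement is $\mathsf D=v\cdot\nabla L$, and
\begin{equation}
\rho+p=L_1|v|^2,\qquad \rho-p=2(X\cdot\nabla L-L).
\end{equation}
Both are nonnegative. This is the dominant energy condition of \cite{RT1}, and it gives the first two conditions in Eq.~\eqref{C}.

For the third, let a dot denote the derivative with respect to $\ln r^{-(d-2)}$. The Gauss laws state that $\dot{\mathsf D}=\mathsf D$ and $\dot{\mathsf B}=\mathsf B$. Write $\dot{\mathsf E}=\mathsf E-\eta$, and let $\mathsf h$ be the Hessian of $L$. Then $\dot X=2X-\eta v$, and $\dot{\mathsf D}=\mathsf D$ becomes $v\cdot\mathsf h\dot X=\eta L_1$. Therefore
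\begin{equation}
\dot\rho-\dot p=2X\cdot\mathsf h\dot X=\dot X\cdot\mathsf h\dot X+\eta^2L_1\geq0 .
\end{equation}
So Eq.~\eqref{C} holds in every causal NLED, including the magnetic and dyonic solutions in $d=4$.

The conditions are preserved when sources are added. They also hold for $p=w\rho$ with $\rho\geq0$ and constant $|w|\leq1$, since then $\rho\propto r^{-(d-2)(1+w)}$. A cloud of strings or a positive cosmological constant may thus be included, provided the flat subtraction in $E$ is kept.

\subsection{Cooling at positive pressure}
\label{sec:main}

Assume Eq.~\eqref{C}, $\lambda\geq\nu$, and $G>0$ at the wall. First we show that $G$ is positive throughout the cavity. Define
\begin{equation}
J=F'^2-4F=G\,(F'+2\sqrt F),\qquad J'=-2\sigma F',\qquad J(u_+)=\epsilon^2 .
\label{J}
\end{equation}
Suppose that $G$ has a zero in $[u_+,u)$, and let $s_0$ be the largest one. On $(s_0,u]$ we have $F'>2\sqrt F>0$, so $J$ does not increase there. Then $J(u)\leq J(s_0)=0$, which contradicts $G(u)>0$. Hence $G>0$ on $[u_+,u]$, and
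\begin{equation}
0<4\sqrt F\,G\leq J\leq\epsilon^2,\qquad \Delta=J+2\sigma F\geq J,\qquad K>0 .
\label{b1}
\end{equation}

By Eq.~\eqref{P}, $\mathcal E$ decreases outwards from its horizon value $u_+$. Since $e\geq0$, we have $u(1-f)\geq u_+$. This implies $z<1$ and $\mathcal E=u(1-f)/(1+z)>u_+/2$. The redshift factor $z=1-\mathcal E/u$ then increases throughout the cavity. Together with Eq.~\eqref{tau}, we obtain
\begin{equation}
\frac{u_+}{2}<\mathcal E<u_+,\qquad \gamma>0,\qquad \tau\epsilon^2<2u_+ .
\label{b2}
\end{equation}
Eqs.~\eqref{b1} and \eqref{b2} give $\tau\sqrt F\,G<u_+/2$, and therefore
\begin{equation}
W>0 .
\label{W}
\end{equation}

If $u+2\tau F\leq0$ at the wall, Eq.~\eqref{mu1} shows at once that $\mu>0$. Suppose instead that $u+2\tau F>0$. Because $F(s)/s=s\,z(s)^2$ is increasing, $s+2\tau F(s)>0$ on all of $[u_+,u]$. We may then insert $\sigma'\leq2\nu\sigma/s$ into Eq.~\eqref{key}. By Eq.~\eqref{W}, we may also replace $\lambda$ by $\nu$ in the last form of $N$ in Eq.~\eqref{mu2}. The result is
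\begin{equation}
\frac{N}{2\nu}\geq\frac{n+1}{2}\,\epsilon-\int_{u_+}^u\sigma\,ds+z\mathcal E-\tau Y,
\qquad
Y=\int_{u_+}^u\frac{2\sigma F}{s}\,ds+z\sqrt F\,G .
\label{N1}
\end{equation}
The first integral is fixed by $\sigma=2-F''$:
\begin{equation}
\int_{u_+}^u\sigma\,ds=2(u-u_+)-F'+\epsilon=\epsilon-G-2(u_+-\mathcal E).
\label{int}
\end{equation}
For the second, the positivity of $G$ and the growth of $z$ give
\[
\frac{2F(s)}{s}=2z(s)\sqrt{F(s)}\leq z(u)F'(s).
\]
Using Eqs.~\eqref{J} and \eqref{b1}, we find
\begin{equation}
0<Y\leq z\int_{u_+}^u\sigma F'ds+\frac{zJ}{4}
=\frac z2(\epsilon^2-J)+\frac{zJ}{4}\leq\frac{z\epsilon^2}{2}.
\end{equation}
Eq.~\eqref{b2} now gives $\tau Y\leq zu_+$, for either sign of $\tau$. Substituting this and Eq.~\eqref{int} into Eq.~\eqref{N1}, we arrive at
\begin{equation}
\frac{N}{2\nu}\geq\frac{d-4}{2}\,\epsilon+G+(2-z)(u_+-\mathcal E)>0 .
\label{main}
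\end{equation}

This proves the main result. \emph{Let $d\geq4$ and $k\geq d-2$, and let the source satisfy Eq.~\eqref{C}, as every causal NLED does. Then every state with $P>0$ is stable under adiabatic compression and has $0<\mu<\infty$.}

The result extends to finite drops of pressure. Suppose that Eq.~\eqref{C} and $e<1$ hold everywhere outside the initial horizon. At fixed $S$, the radii with $P>0$ form an interval, on which $P$ decreases strictly from $+\infty$ to $0$. (If the interval is unbounded, the limit is $0$ because $E>0$.) Hence $(S,P)$ are global coordinates for these states. An isenthalpic curve obeys $dS/dP=-V/T$. As $P$ falls, $S$ increases, but it stays bounded because $H>E>cu_+/2$. The curve therefore reaches every lower positive pressure, and the final temperature is always below the initial one. For RN black holes, integrating Eq.~\eqref{RNbound} from $P_1$ down to $P_2$ gives
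\begin{equation}
\left(\frac{P_2}{P_1}\right)^{(d-2)/k}<\frac{T_2}{T_1}<1 .
\end{equation}

Eq.~\eqref{W} also settles the expansion at constant energy considered in \cite{Li}. In that process $dm/du=G/u$, and Eq.~\eqref{dT} gives $u\,d\ln T/du=-W/\sqrt F<0$. The sign found there for RN black holes in $d=4$ thus holds for all the states treated here.

\subsection{Born-Infeld black holes in a cavity}

Nonlinear sources also allow $P\leq0$. These states can be controlled if, in addition to Eq.~\eqref{C}, we have $e'\leq0$ and $\sigma'\leq0$.

Let $\lambda\geq0$ and $K>0$, and put $\bar\tau=\max(\tau,0)$. By Eq.~\eqref{mu2},
\begin{equation}
N\geq(B-\bar\tau\Delta)+2\lambda z\,(\mathcal E-\bar\tau\sqrt F\,G).
\end{equation}
The second bracket is positive. This is immediate if $G\leq0$ or $\bar\tau=0$, and otherwise it is Eq.~\eqref{W}, whose proof did not involve $\lambda$. The first bracket has derivative $-(u+2\bar\tau F)\sigma'\geq0$. At the horizon it equals $(1+\nu)\epsilon$ if $\tau\geq0$, and $B_+=\epsilon-u_+^2e'_+$ if $\tau<0$. Both values are positive, so $N>0$.

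The electric Born-Infeld field has $\rho=\mathsf D_0^2(y-1)$ and $p=\mathsf D_0^2(1-1/y)$, where $y=\sqrt{1+\mathsf D^2/\mathsf D_0^2}$ and $\mathsf D_0$ is the limiting field. Consequently
\begin{equation}
e\propto|\mathsf D|^{\frac{d-4}{d-2}}\sqrt{\frac{y-1}{y+1}},\qquad
\sigma\propto e\Big(1-\frac1y\Big).
\end{equation}
Both increase with $|\mathsf D|$, and so decrease with $r$. Hence \emph{for $d\geq4$ and $k\geq d-3$, every electric Born-Infeld black hole that is stable under adiabatic compression cools, whatever the sign of its pressure.}

\section{Heating and inversion in a cavity}
\label{sec:heat}

We now show that the hypotheses of the main result cannot be dropped.

\subsection{The threshold $k=d-2$}

Consider the following perturbation of the Maxwell field, with $\alpha,\delta>0$:
\begin{equation}
e=\frac1{u^2}+\frac{\delta\,u^\alpha}{\alpha+2},\qquad \sigma=\delta\,u^\alpha .
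\label{ex}
\end{equation}
Fix a wall at $u>1$ and a number $0<\theta<1$, and set
\[
I=4\int_1^us^\alpha(s-1)\,ds,\qquad R=\frac{2u^\alpha(u-1)^2}{I}.
\]
For small $\delta$, the implicit function theorem provides a horizon $u_+$ near $1$ with $\epsilon=\sqrt{\delta I/\theta}$. It defines a state, since $F''>0$ in the cavity. As $\delta\to0$, $F(s)$ tends to $(s-1)^2$ together with its first two derivatives. Thus $B\to2$, $\mathcal E\to1$ and $z\to1-1/u$. Eqs.~\eqref{tau} and \eqref{J} give
\begin{equation}
\tau\epsilon^2\to2,\qquad \frac{J}{\epsilon^2}\to1-\theta,\qquad
\frac{\sqrt F\,G}{\epsilon^2}\to\frac{1-\theta}{4},\qquad
\frac{\Delta}{\epsilon^2}\to1-\theta+\theta R .
\end{equation}
So $P>0$ for small $\delta$. Since $\lambda>-1$, we also have $K\geq J-2\sqrt F\,G\geq J/2>0$. Finally,
\begin{equation}
N\to\lambda\Big(1-\frac1u\Big)(1+\theta)-2\theta(R-1).
\end{equation}
As $u\to\infty$ we have $R\to1+\alpha/2$, so this limit approaches $2\lambda-\alpha$ for large $u$ and $\theta$ near $1$. There are therefore heating states of positive pressure whenever $\alpha>2\lambda$.

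For $\alpha=2\nu$ the source satisfies Eq.~\eqref{C}, and it arises from a convex Lagrangian. Take a smooth convex $L(X_1)$ that equals $X_1$ for weak fields and $2X_1-\rho_0$ for strong electric fields, with $\rho_0>0$. In the strong-field region $\rho=\mathsf D^2/4+\rho_0$, so $e=q^2/u^2+\mathrm{const}\cdot u^{2\nu}$, with $q>0$ proportional to the charge. This region extends to $u\propto q^{n/(n+1)}$. Measuring $u$ in units of $q$ gives Eq.~\eqref{ex} with $\delta\propto q^{2\nu}$, on an interval that grows without bound as $q\to0$. In $d=4$, such an $L$ is the purely electric restriction of a fully causal self-dual theory \cite{RT3}. Hence \emph{the main result fails for every $0<k<d-2$.} The area of the wall is exactly the borderline choice of volume.

For any $k$ we may instead choose $\alpha>2\lambda$. For small $\delta$ the source \eqref{ex} still obeys $\rho\geq|p|$ in the cavity. The dominant energy condition alone therefore does not imply cooling.

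\subsection{Black holes near extremality}
\label{sec:rigid}

For the rest of this section let $k\geq d-2$. Suppose that the source admits an extremal horizon $u_0>0$, in the sense that
\begin{equation}
e(u_0)=1,\qquad 0\leq e<1\quad\text{for }u>u_0 .
\label{ext}
\end{equation}
We do not assume Eq.~\eqref{C}. As $u_+$ decreases to $u_0$, $\ln T_H\to-\infty$ while $m$ tends to a finite value $m_0$. Hence $\tau\to+\infty$ along some sequence of horizons. At a fixed wall $u>u_0$, the other quantities in Eq.~\eqref{mu2} tend to those of the extremal solution, which we mark by a subscript $0$. If $K_0(u)\neq0$, then along this sequence
\begin{equation}
\frac NK=\frac{B+2\lambda z\mathcal E}{K}-\tau\to-\infty ,
\end{equation}
and heating occurs.

If there are no heating states, $K_0$ must therefore vanish for all $u>u_0$. By Eq.~\eqref{dH}, this means $\mathcal E_0=C_1+C_2u^\kappa$. Since $0<\mathcal E_0<u$ and $\kappa>1$, we have $C_2=0$, and the value at the horizon gives $C_1=u_0$. Thus $F_0=(u-u_0)^2$, and Eq.~\eqref{F} gives $e=u_0^2/u^2$.

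Combining this with section \ref{sec:RN}, we conclude that \emph{the black holes with $u_+>u_0$ have no heating states if and only if their exterior metrics are RN.} Every other causal source obeying Eq.~\eqref{ext} has heating states, which by the main result lie at $P\leq0$. In Born-Infeld theory they are all unstable under adiabatic compression.

\subsection{Inversion and the weak gravity bound}

Keep Eq.~\eqref{ext}, and suppose that the field is Maxwellian at large distances, so that $u^2e\to Q^2$ and $u^2\sigma\to0$. With the normalization $m=u_++\int_{u_+}^\infty e\,ds$, the ADM mass is $cm/2$ and
\begin{equation}
F=u^2-mu+u\int_u^\infty e\,ds=u^2-mu+Q^2+o(1),\qquad F'=2u-m+o(1/u).
\end{equation}
The black hole form of the weak gravity conjecture \cite{AMNV,KMP} is the bound $m_0\leq2|Q|$, which RN black holes saturate.

As $u\to\infty$, both $J$ and $\Delta$ tend to $m^2-4Q^2$, and so does $4\sqrt F\,G$. Also $B\to m$ and $\mathcal E\to m/2$. For $m>2|Q|$, both $P$ and $K$ are therefore positive in a large cavity. For a causal source, section \ref{sec:main} then shows that $P>0$ at every smaller radius too, so that such a black hole cools in a cavity of any size. For a general source,
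\begin{equation}
\frac NK\to\frac{\kappa}{\kappa+1}\,\frac{2m}{m^2-4Q^2}-\tau(m).
\label{lim}
\end{equation}
All these limits are uniform on compact sets of masses $m>\max(m_0,2|Q|)$.

Now let $m_0>2|Q|$. The first term of Eq.~\eqref{lim} stays bounded as $m\to m_0$, whereas $\tau$ is unbounded above. The limit is thus negative at some $m_1>m_0$. It is positive at some $m_2>m_1$, because $\tau\epsilon^2=u_+(2e_+-\sigma_+)-\nu\epsilon$ is negative for large $u_+$. For every sufficiently large $u$, the coefficient $\mu$ is continuous on $[m_1,m_2]$ and changes sign there.

We conclude that \emph{if the extremal mass violates the weak gravity bound, every sufficiently large cavity has an inversion point at positive pressure.} As the cavity grows, these points accumulate at solutions of
\begin{equation}
\frac{d\ln T_H}{d\ln(m^2-4Q^2)}=\frac{k}{k+d-3}.
\label{inv}
\end{equation}

These inversion points are locally stable at fixed charge. At $\mu=0$ the differentials $dT$ and $dH$ are proportional, which gives $V(E_{SS}E_{VV}-E_{SV}^2)=-TE_{SV}$. The right side is positive, since $G>0$ and $z<1$ imply $\gamma>0$. Moreover $E_{VV}>0$, since $K>0$. The Hessian of $E(S,V)$ is therefore positive definite.

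As an example, take a magnetic black hole in $d=4$ with a quartic term of the acausal sign in the Lagrangian. Then $e=Q^2/r^2+\beta Q^4/r^6$ with $\beta>0$, and
\[
m=r_++\frac{Q^2}{r_+}+\frac{\beta Q^4}{5r_+^5}>2|Q| .
\]
Inversion occurs however small $\beta$ is. To leading order in $\beta$, Eq.~\eqref{inv} has the root $(r_+-|Q|)^2=(k+1)\beta/[5(k-1)]$, with inversion temperature
\begin{equation}
T_i\simeq\frac{1}{2\pi Q^2}\sqrt{\frac{(k+1)\beta}{5(k-1)}} .
\end{equation}

\section{Conclusions}
\label{sec:con}

We have proved that static charged black holes in a cavity cool under JT expansion at every positive pressure, in every causal NLED and every dimension $d\geq4$. This holds for $V\propto r_B^k$ with $k\geq d-2$, which covers both volumes in use, and it fails for smaller $k$. For RN black holes, the exact range of $\mu P/T$ is $(0,(d-2)/k)$ for both volumes.

The absence of inversion found in earlier work thus depends on the matter as well as on the boundary condition. Among sources with an extremal horizon, only the Maxwell profile avoids heating altogether. Causality confines heating to $P\leq0$, while a violation of the weak gravity bound produces locally stable inversion points at $P>0$. Our analysis assumes Einstein gravity, fixed charges and $T^t{}_t=T^r{}_r$. It does not cover rotation, scalar hair or higher-curvature terms.

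\end{document}
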